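\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\mathsf m}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Non-uniqueness of asymptotically linear solutions]{Non-uniqueness of asymptotically linear solutions in $H^1$ of the 2-d defocusing Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

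\begin{abstract}
Holmer and Tzirakis showed that every free $H^1$ wave in the plane is approached, as $t\to+\infty$, by a solution of the defocusing Hartree equation with interaction $|x|^{-\gamma}$, $1<\gamma<2$. They left open whether that solution is unique. We show that for $\frac32<\gamma<2$ it is not. A dense set of final states is attained by two different solutions, and no choice among the solutions gives a continuous wave operator on $H^1$. These final states carry every weight $|x|^s$ below the scaling-critical one, $s=1-\frac\gamma2$. This is sharp: for all $1<\gamma<2$, and also for NLS with $2<p<3$, any weight above the critical one forces uniqueness among all $H^1$ solutions. Consequently the wave operator is well defined and continuous on a dense $G_\delta$ subset of $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

We study finite energy solutions on $\R^2$ of the defocusing nonlinear Schr\"odinger equation (NLS)
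\begin{equation}\label{nls}
i\partial_tu+\Delta u-|u|^{p-1}u=0,\qquad 2<p<3,
\end{equation}
and of the defocusing Hartree equation
\begin{equation}\label{hartree}
i\partial_tu+\Delta u-(|x|^{-\gamma}\star|u|^2)u=0,\qquad 1<\gamma<2.
\end{equation}
These are the exponents that are both short-range and $L^2$ subcritical. Both equations are globally well-posed in $H^1$. They conserve the mass and the energy $E(u)$, which is $\frac12\|\nabla u\|_2^2$ plus a nonnegative potential energy; see \cite{C}. Let $U(t)=e^{it\Delta}$. We say that a solution $u\in C(\R;H^1)$ has \emph{final state} $u_+$ if
$$\|u(t)-U(t)u_+\|_{H^1}\to0\qquad\text{as }t\to+\infty.$$

\medskip
\noindent\emph{Existence of wave operators.} Is each $u_+\in H^1$ the final state of exactly one solution $u$? If so, is the map $\Omega_+:u_+\mapsto u(0)$ continuous?
\medskip

Nakanishi \cite{N} found at least one solution for the corresponding NLS in dimensions $n\ge3$, by a compactness argument. Holmer and Tzirakis \cite{HT} did so for \eqref{nls} and \eqref{hartree}, using correlation estimates \cite{CGT}. Neither argument gives uniqueness, and both \cite{HT} and \cite{M} record it as an open question.

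Wave operators are known to exist in weighted spaces; see Nawa-Ozawa \cite{NO} for Hartree and \cite{C,N} for NLS. Murphy \cite{M} and Nakanishi-Yamamoto \cite{NY} constructed them for NLS with randomized $L^2$ final states. In these results uniqueness holds within a class of solutions that have additional decay. In the negative direction, Lee \cite{Lee} showed for NLS that wave operators on $L^2$ can have only limited smoothness. Guo-Shen-Wu-Yang \cite{GSWY} showed that uniform continuity fails below the critical weight for 3-d NLS. Neither result excludes a single-valued continuous wave operator.

The weight $|x|^{s_c}$ on final states is invariant under scaling when
$$s_c=\frac{3-p}{p-1}\quad\text{for NLS},\qquad s_c=1-\frac\gamma2\quad\text{for Hartree}.$$
Our main theorem answers the question above in the negative.

\begin{theorem}\label{main}
Let $\frac32<\gamma<2$. For every $f\in H^1(\R^2)$ and $\eps>0$ there is $u_+\in\bigcap_kH^k$ with
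$$\|u_+-f\|_{H^1}<\eps,\qquad \sup_{R\ge1}R^{s_c}\|u_+\|_{L^2(|x|>R)}<\infty,$$
which is the final state of two different $H^1$ solutions of \eqref{hartree}. Moreover, no map assigning to each final state the initial value of a corresponding solution is continuous at $u_+$.
\end{theorem}

In particular $\la x\ra^su_+\in L^2$ for all $s<s_c$. The next theorem shows that the exponent cannot be raised. It asks nothing of the solution beyond $u\in C(\R;H^1)$.

\begin{theorem}\label{uniq}
Consider \eqref{nls} with $2<p<3$ or \eqref{hartree} with $1<\gamma<2$. If $u_+\in H^1$ and $\la x\ra^su_+\in L^2$ for some $s>s_c$, then exactly one $H^1$ solution has final state $u_+$.
\end{theorem}

\begin{corollary}\label{generic}
For both equations, the final states attained by exactly one solution form a dense $G_\delta$ subset of $H^1$, and $\Omega_+$ is continuous on it. For Hartree with $\frac32<\gamma<2$ the complement is also dense.
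\end{corollary}

To prove Theorem \ref{main} we move $t=+\infty$ to $t=0$ by the pseudoconformal transformation. At each scale $2^{-j}$ we place a wave packet that works as a switch. If a smaller packet is nearby, the switch is pushed to a new frequency (\S\ref{S:switch}). An external potential then carries whatever has that frequency to the next larger switch (\S\ref{S:transport}). The equation has no external potential, but fast waves included in the data produce one (\S\ref{S:fast}). All switches therefore repeat the state of the smallest one, whose mass tends to zero as we add more scales (\S\ref{S:cascade}).

The idea of a cascade in which each scale triggers the next comes from the work of Coiculescu-Palasek \cite{CP} on Navier-Stokes; see also \cite{HQSZ} for limits of finite cascades. Steering by short strong pulses of potential is a standard device in bilinear control \cite{DN}. The proof of Theorem \ref{uniq} compares masses with a smooth solution, in the spirit of \cite{TY} and of weak-strong uniqueness \cite{St}.

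We do not obtain non-uniqueness for $1<\gamma\le\frac32$. There the self-interaction of the fast waves is no longer small in $L^2$. We also do not treat the endpoint $s=s_c$ of Theorem \ref{uniq}, non-uniqueness for NLS, or asymptotic completeness.

\section{Global decay estimates and the pseudoconformal transformation}

Write both equations as $i\partial_tu+\Delta u=\cN(u)=W(u)u$, and let $V(x)=|x|^{-\gamma}$. Fourier projections are denoted by $\Pi$, with smooth cutoffs when the subscript is an inequality. Define
$$(a,\nu,r,\ell)=(p-1,\,p-1,\,p+1,\,p)\ \text{ for NLS},\qquad (a,\nu,r,\ell)=\Big(\gamma,\,2,\,\frac8{4-\gamma},\,\frac6{4-\gamma}\Big)\ \text{ for Hartree}.$$
Then $1<a<2$, $s_c=\frac{2-a}\nu$, $(\nu+2)(1-\frac2r)=a$ and $(\nu+1)(1-\frac2\ell)=a-1$. The H\"older and Hardy-Littlewood-Sobolev (HLS) inequalities give
\begin{equation}\label{hls}
\int W(f)|g|^2\lesssim\|f\|_r^\nu\|g\|_r^2,\qquad \int W(f)|g|\lesssim\|f\|_\ell^\nu\|g\|_\ell .
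\end{equation}
For Hartree we also use the Hilbert norm $\|\rho\|_V^2=\la V\star\rho,\rho\ra$. It is a multiple of $\||\nabla|^{-s_c}\rho\|_2^2$, and by HLS and Cauchy-Schwarz,
\begin{equation}\label{Vnorm}
\|\rho\|_V\lesssim\|\rho\|_{r/2},\qquad \|f\bar g\|_V^2\le\int W(f)|g|^2 .
\end{equation}

We quote two results from \cite{HT}. First, every $u_+\in H^1$ is the final state of some solution (Theorem 1.1 there). Second, $H^1$ solutions are bounded in $L^q_tL^{\tilde r}_x(\R\times\R^2)$ for $\frac3q+\frac2{\tilde r}=1$, $2\le\tilde r\le8$, in terms of mass and energy (Corollary 2.3 there). By H\"older in time, the second result gives
\begin{equation}\label{mor}
\int_T^\infty\|u(t)\|_\ell^{\nu+1}\,\frac{dt}t\lesssim T^{-(a-1)/3}.
\end{equation}
The following lemma is a version of the argument in \cite{N,HT}.

\begin{lemma}[Compactness]\label{compact}
Let $u_n$ have final state $u_{+,n}$, and let $u_{+,n}\to u_+$ in $H^1$. Then along a subsequence $u_n(t)\to u(t)$ in $H^1$ for every $t$, where $u$ is a solution with final state $u_+$.
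\end{lemma}

\begin{proof}
The solution $u_n$ has mass $\|u_{+,n}\|_2^2$ and energy $\frac12\|\nabla u_{+,n}\|_2^2$. So a subsequence converges weakly in $H^1$, at every time, to an $H^1$ solution $u$; see \cite[\S\S4--5]{HT}. By the dispersive estimate, \eqref{hls} and \eqref{mor},
$$|\la U(-t)u_n(t)-u_{+,n},g\ra|\lesssim t^{-(a-1)/3}\|g\|_1,\qquad g\in C_c^\infty,$$
uniformly in $n$. Hence $U(-t)u(t)\rightharpoonup u_+$. Lower semicontinuity gives
$$\|u_+\|_2\le\|u(0)\|_2\le\lim\|u_n(0)\|_2=\|u_+\|_2$$
and
$$\tfrac12\|\nabla u_+\|_2^2\le\liminf_{t\to\infty}\tfrac12\|\nabla u(t)\|_2^2\le E(u)\le\lim E(u_n)=\tfrac12\|\nabla u_+\|_2^2 .$$
All of these are equalities, so both weak limits are strong.
\end{proof}

The function $v(t,x)=t^{-1}e^{i|x|^2/4t}\,\bar u(1/t,x/t)$ solves
\begin{equation}\label{pc}
i\partial_tv+\Delta v=t^{a-2}\cN(v),\qquad t>0 .
\end{equation}
If $u$ has final state $u_+$, then $v(t)\to v_0=\frac i{4\pi}\overline{\hat u_+(\cdot/2)}$ in $L^2$ as $t\to0$. Weights on $u_+$ thus become derivatives on $v_0$, and conversely. The bound \eqref{mor} becomes
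\begin{equation}\label{mor2}
\int_0^Tt^{a-2}\|v(t)\|_\ell^{\nu+1}\,dt\lesssim T^{(a-1)/3}.
\end{equation}
A solution of \eqref{pc} will mean one in $C_tL^2_x$ that lies, locally in $t>0$, in the Strichartz space $Y=L^\infty_tL^2_x\cap L_t^{2r/(r-2)}L_x^r$. Such a solution is determined by its value at any positive time. For Hartree, Schwartz data at $t=0$ give a solution in $C([0,\infty);\mathcal S)$, since $t^{\gamma-2}$ is integrable at $0$. It corresponds to an $H^1$ solution of \eqref{hartree} with a Schwartz final state.

Let $A(\phi)=\|\phi\|_\infty^\nu$ for NLS and $A(\phi)=\|\phi\|_{\dot H^{\gamma/2}}^2$ for Hartree. In both cases $\|W(\phi)\|_\infty\lesssim A(\phi)$, by Hardy's inequality in the second.

\begin{lemma}[Comparison with a smooth solution]\label{compare}
Let $\phi\in C([0,T];H^2)$ and $v\in C([0,T];L^2)$ solve \eqref{pc}. Suppose $T^{a-1}A$ is sufficiently small, where $A=\sup_tA(\phi(t))$. Put $w=v-\phi$ and
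$$\delta(t)=\sup_{t'\le t}\|w(t')\|_2,\qquad e(t)=\int_{t/2}^t\tau^{a-2}\|w(\tau)\|_\ell^{\nu+1}\,d\tau .$$
Then for $t\le T$,
\begin{align}
\delta(t)^2&\lesssim\delta(0)^2+\|\phi\|_{L^\infty_{t,x}}\sum_{k\ge0}e(2^{-k}t),\label{c1}\\
e(t)&\lesssim\delta(t)^{\nu+1}\big(t^{(a-1)/2}+\delta(t)^{(a-1)/s_c}\big).\label{c2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{hls} and \eqref{Vnorm},
$$\frac d{dt}\|w\|_2^2=2t^{a-2}\Im\la(W(v)-W(\phi))\phi,w\ra\lesssim t^{a-2}\big(A\|w\|_2^2+\|\phi\|_\infty\|w\|_\ell^{\nu+1}\big).$$
Integrating and absorbing the first term gives \eqref{c1}.

Next let $v_i=\phi+w_i$ and $d=v_1-v_2$. Then $|\la\cN(v_1)-\cN(v_2),g\ra|\lesssim Q(d)Q(g)$, where
$$Q(g)^2=\int(W(v_1)+W(v_2))|g|^2\lesssim A\|g\|_2^2+(\|w_1\|_r^\nu+\|w_2\|_r^\nu)\|g\|_r^2 .$$
On an interval $I\subset[t/2,t]$ this yields
\begin{equation}\label{diff}
\int_I\tau^{a-2}|\la\cN(v_1)-\cN(v_2),g\ra|\,d\tau\lesssim\Big(t^{a-1}A+t^{a-2}|I|^{1-\frac a2}\sum_i\|w_i\|_{Y(I)}^\nu\Big)\|d\|_{Y(I)}\|g\|_{Y(I)} .
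\end{equation}
Take $v_1=v$ and $v_2=\phi$. The Strichartz estimates and a continuity argument give
\begin{equation}\label{local}
\|w\|_{Y(I)}\lesssim\delta(t)\qquad\text{if }|I|\le L:=c\min\big(t,\,t^2\delta(t)^{-2/s_c}\big).
\end{equation}
On an interval of length $L$ we therefore have $\int\|w\|_\ell^{\nu+1}\lesssim L^{1-(a-1)/2}\delta(t)^{\nu+1}$. Summing over $O(t/L)$ such intervals gives \eqref{c2}.
\end{proof}

\begin{corollary}\label{rigid}
If $\phi\in C([0,T];H^2)$ and $v$ solve \eqref{pc}, and $\|v(t)-\phi(t)\|_2=O(t^{s_c/2})$ as $t\to0$, then $v=\phi$.
\end{corollary}

\begin{proof}
For small $t$, \eqref{c1} and \eqref{c2} give $\delta(t)^2\lesssim t^{(a-1)/2}\delta(t)^{\nu+1}$. Since $\nu>1$, $\delta(t)=0$ for small $t$.
\end{proof}

\section{Uniqueness above the critical weight}

\begin{proof}[Proof of Theorem \ref{uniq}]
We may assume $s_c<s<1$, and also $s<\gamma/2$ for Hartree. Then $v_0\in H^s$. Put $\theta=\nu(s-s_c)>0$.

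For large $N$ let $\phi$ solve \eqref{pc} with data $\Pi_{\le N}v_0$. The usual product and chain rules give $\|\cN(\phi)\|_{\dot H^\sigma}\lesssim A(\phi)\|\phi\|_{\dot H^\sigma}$ for $\sigma=s$ and $\sigma=2$. The bounds $\|\phi\|_{\dot H^\sigma}\lesssim N^{\sigma-s}$ imply by interpolation that
$$\|\phi\|_\infty\lesssim N^{1-s},\qquad A\lesssim N^{a-\nu s},\qquad (N^{-2})^{a-1}A\lesssim N^{-\theta}.$$
By a continuity argument, $\phi$ exists and obeys all these bounds on $[0,N^{-2}]$.

Let $v$ come from any $H^1$ solution with final state $u_+$. We claim that
\begin{equation}\label{rate}
\|v(t)-\phi(t)\|_2\lesssim N^{-s},\qquad 0\le t\le N^{-2}.
\end{equation}
We have $\delta(0)\lesssim N^{-s}$. Suppose that $\delta(t)\le KN^{-s}$ for some $t\le N^{-2}$. By \eqref{mor2} and $\|\phi\|_\ell^{\nu+1}\lesssim N^{a-1}$, we have $e(\tau)\lesssim\tau^{(a-1)/3}$ for $\tau\le t$. So for a fixed large $C_0$, the terms of \eqref{c1} with $2^{-k}t\le N^{-C_0}$ contribute $O(N^{-2s})$. There are $O(\log N)$ other terms. By \eqref{c2}, each contributes at most
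$$C_KN^{1-s}N^{-s(\nu+1)}N^{1-a}=C_KN^{-2s-\theta}.$$
Thus $\delta(t)^2\le(C+C_KN^{-\theta}\log N)N^{-2s}$ with $C$ independent of $K$. Fix $K$ large and then take $N$ large. Continuity in $t$ proves \eqref{rate}.

Now let $v_1,v_2$ be two such solutions and $d=v_1-v_2$. For small $t$ take $N=t^{-1/2}$. By \eqref{rate} and \eqref{local}, $\|v_i-\phi\|_{Y([t/2,t])}\lesssim t^{s/2}$. The bracket in \eqref{diff} is then $O(t^{\theta/2})$, so
$$\|d(t)\|_2\le(1+Ct^{\theta/2})\|d(t/2)\|_2 .$$
Iterating gives $\|d(t)\|_2\lesssim\lim_k\|d(2^{-k}t)\|_2=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
By Lemma \ref{compact}, the $H^1$ diameter of $\{u(0):u\text{ has final state }u_+\}$ is an upper semicontinuous function of $u_+$. Its zero set is therefore a $G_\delta$, and it is dense by Theorem \ref{uniq}. Continuity of $\Omega_+$ there also follows from Lemma \ref{compact}. The last statement is part of Theorem \ref{main}.
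\end{proof}

\section{A nonlinear switch}\label{S:switch}

From now on we consider Hartree with $\frac32<\gamma<2$, and write $s=s_c$. Let $Sf(x)=2^{\gamma/2}f(2x)$, so that $\|Sf\|_2=2^{-s}\|f\|_2$. Equation \eqref{pc} is invariant under $v\mapsto S^jv(4^jt)$. Fix
$$K=\frac3{1-2^{-s}},\qquad \eta=10^{-4}.$$
All squares have sides parallel to the axes. Given a square $B$ centered at $0$, a square $Q$, a vector $b$ and a number $M>0$, define
$$\sm(f)=M^{-2}\|1_B\Pi_Qf\|_2^2,\qquad \sT f(x)=(1_B\Pi_Qf)(b-x),\qquad B'=\tfrac12(b+B).$$
The operator $1_B\Pi_Q$ is compact, so $\sm$ is weakly sequentially continuous on $L^2$. The function $S\sT f$ is supported in $B'$.

\begin{lemma}[The switch]\label{switch}
There are $B,Q,b,M$ and Schwartz solutions $P^0,P^1$ of \eqref{pc} on $[0,1]$, both of $L^2$ norm $M$, such that the following hold for $\beta\in\{0,1\}$.

\emph{(a)} $|\sm(P^\beta(1))-\beta|\le\eta/2$.

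\emph{(b)} Let $\|f\|_2\le KM$ and $|\sm(f)-\beta|\le\eta$. If $w$ solves \eqref{pc} with
$$w(\tfrac14)=e^{i\vartheta}1_{\R^2\setminus B'}P^0(\tfrac14)+e^{i\vartheta'}S\sT f$$
for some real $\vartheta,\vartheta'$, then $|\sm(w(1))-\beta|\le\eta/2$.
\end{lemma}

\begin{proof}
The substitution $v=R^{\gamma/2-1}w(t,x/R)$ replaces $\Delta$ by $h\Delta$, where $h=R^{-2}$, and commutes with $S$. So it suffices to prove the lemma for $i\partial_tw+h\Delta w=t^{\gamma-2}\cN(w)$ with some $h>0$.

We begin with $h=0$. The flow from $t_0$ to $t_1$ then multiplies $w$ by $\exp(-iW(w)\int_{t_0}^{t_1}t^{\gamma-2}dt)$. Let $B=(-1,1)^2$, and let $\phi\in C_c^\infty(B)$ with $\|\phi\|_2=1$. Take $b=(d,d)$ with $d$ large, and then $M$ large. Set $\kappa=\int_{1/4}^1t^{\gamma-2}dt$ and
$$q=-\kappa\,4^{-s}M^2\,\nabla V(-b/2),\qquad P^\beta(0)=M\phi\,\exp\Big(\frac{iM^2W(\phi)}{\gamma-1}+i\beta q\cdot x\Big).$$
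Let $Q$ be the square with center $q$ and side $|q|/2$. We have $P^\beta(1)=M\phi e^{i\beta q\cdot x}$.

In (b), the signal $\sigma=S\sT f$ has support disjoint from $B$, and $\|\sigma\|_2^2=4^{-s}M^2\sm(f)$. On $B$,
$$w(1)=e^{i\vartheta}M\phi\,e^{-i\kappa W(\sigma)},\qquad -\kappa\nabla W(\sigma)=\sm(f)\,q+O(|q|/d).$$
So in both (a) and (b), the solution at time $1$ equals $Mg$ on $B$, where $g$ is supported in $B$, $\|g\|_2=1$, and
$$\|(-i\nabla-\beta q)g\|_2\le3\eta|q| .$$
If $\beta=0$, Chebyshev's inequality gives $\|\Pi_Qg\|_2\le5\eta$. If $\beta=1$, it gives
$$1\ge\|1_B\Pi_Qg\|_2\ge\la\Pi_Qg,g\ra\ge1-144\eta^2 .$$
The rest of $w(1)$ is supported in $B'$ and has norm at most $2M$. The kernel of $\Pi_Q$ is $O(|x_1x_2|^{-1})$ uniformly in $Q$, so $\|1_B\Pi_Q1_{B'}\|\lesssim d^{-2}$. Hence (a) and (b) hold for $h=0$ with $\eta/4$ in place of $\eta/2$.

It remains to perturb in $h$. Fix $1<p_0<\frac4{2+\gamma}$ and let $E=\{f\in L^2:\hat f\in L^{p_0}\}$. Splitting at $|\xi|=1$ and using Young's inequality gives $\|\hat V\,\widehat{f\bar g}\|_1\lesssim\|f\|_E\|g\|_E$. So $\cN$ is Lipschitz on bounded subsets of $E$, and the solutions with $h=0$ stay in $E$. The group $e^{iht\Delta}$ is isometric on $E$ and tends strongly to the identity as $h\to0$. By Gronwall's inequality, solutions converge in $E$ as $h\to0$, uniformly for data in a compact subset of $E$.

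Multiplication by the indicator of a square is bounded on $E$, because the Hilbert transform is bounded on $L^{p_0}$. The functions $\Pi_Qf$ with $\|f\|_2\le KM$ are bounded in every $C^k$. Hence the signals $e^{i\vartheta'}S\sT f$ form a precompact subset of $E$, and the lemma holds for small $h$.
\end{proof}

\section{Transport by an external potential}\label{S:transport}

We now build a potential that applies $\sT$ to a packet and delivers the result to a distant place. The potentials available to us are positive superpositions of translates of $|x|^{1-\gamma}$.

\begin{lemma}\label{riesz}
For real $\psi\in C_c^\infty$ and $R>0$ there is a finite positive measure $\sigma$ such that $\Phi=|x|^{1-\gamma}\star\sigma$ equals $\psi$ plus a constant on $\{|x|\le R\}$, and $|\Phi|+\la x\ra|\nabla\Phi|\lesssim\la x\ra^{1-\gamma}$.
\end{lemma}

\begin{proof}
Put $\alpha=3-\gamma\in(1,2)$. A suitable multiple $\mu$ of $(-\Delta)^{\alpha/2}\psi$ satisfies $|x|^{1-\gamma}\star\mu=\psi$ and $|\mu|\lesssim\la x\ra^{-2-\alpha}$. By M.~Riesz's formula for the equilibrium measure of a ball \cite[Ch.~II]{L}, the density $e_\rho=\rho^{-2}(1-|x|^2/\rho^2)_+^{-\alpha/2}$ has constant potential $|x|^{1-\gamma}\star e_\rho$ on $\{|x|\le\rho\}$. Thus $\mu_0=\int_R^\infty e_\rho\,\rho^{-1-\alpha}d\rho$ has constant potential on $\{|x|\le R\}$, and $\mu_0\sim_R\la x\ra^{-2-\alpha}$. Take $\sigma=\mu+C\mu_0$ with $C$ large.
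\end{proof}

\begin{lemma}[Transport]\label{transport}
There are $D_n\to\infty$, $\theta_n\to0$, $1\le C_n\le D_n^{(\gamma-1)/2}$, and potentials
$$W_n(t,x)=\sum_{l=1}^6\alpha_{n,l}(t)^2\Phi_{n,l}(x)$$
with the properties below. Here $\alpha_{n,l}\in C_c^\infty((1,1+\theta_n))$ is real with $\int\alpha_{n,l}^2=1$, and $\Phi_{n,l}$ is the convolution of $|x|^{1-\gamma}$ with a finite positive measure. Put $X_n=(D_n,0)$ and $X_n'=(0,D_n)$, and call $X_n,X_n',2X_n$ the \emph{centers}. Let $\cU_n(t,t')$ be the propagator of $i\partial_t+\Delta-W_n$.

\emph{(a)} If $\omega(x)$ is the distance to the nearest center, then $|\Phi_{n,l}|+\la\omega\ra|\nabla\Phi_{n,l}|\le C_nD_n\la\omega\ra^{1-\gamma}$.

\emph{(b)} For intervals $I\subset[1,4]$, $\|\cU_n(t,t')f\|_{L^4_t(I;L^r_x)}\lesssim(|I|^{(2-\gamma)/8}+o(1))\|f\|_2$.

\emph{(c)} Let $f_n$ be bounded in $L^2$, and suppose that $f_n(\cdot+X_n)$, $f_n(\cdot+X_n')$, $f_n(\cdot+2X_n)$ converge weakly to $f$, $0$, $f'$. Then along a subsequence, for some real $\vartheta,\vartheta'$,
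$$(\cU_n(1+\theta_n,1)f_n)(\cdot+2X_n)\rightharpoonup e^{i\vartheta}1_{\R^2\setminus(b+B)}f'+e^{i\vartheta'}\sT f .$$
\end{lemma}

\begin{proof}
Write $c_1,c_2,c_3$ for the centers, $D$ for $D_n$, and $J(f_1,f_2,f_3)=\sum f_i(\cdot-c_i)$. We compose three kinds of operations.

\emph{Kicks.} Let $\psi_i=\psi_i'+D\psi_i''$, where $\psi_i',\psi_i''\in C_c^\infty$ do not depend on $D$. Apply Lemma \ref{riesz} to these six functions and put $\Phi=\sum_i(\Phi_i'+D\Phi_i'')(\cdot-c_i)$. This satisfies (a) with a constant independent of $D$. On $\{|x-c_i|\le R\}$ it equals $\psi_i(x-c_i)+\text{const}+O(D^{1-\gamma})$. If $\alpha$ has support of length $\delta$ and $\int\alpha^2=1$, the propagator of the potential $\alpha^2\Phi$ across that support tends strongly to $e^{-i\Phi}$ as $\delta\to0$. So near each center we can multiply by $e^{-i\psi_i}$, up to a constant phase.

\emph{Swaps.} Let $y+Q_0$ and $y'+Q_0$ be squares placed at fixed positions relative to two different centers. Let $\chi\in C_c^\infty(Q_0)$ equal $1$ outside a thin boundary layer. Put $\xi=(y'-y)/2\tau$, which is affine in $D$. Kick with the factor
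$$\exp\big(i\xi\cdot(x-y)\chi(x-y)-i\xi\cdot(x-y')\chi(x-y')\big),$$
evolve freely for time $\tau$, and repeat the kick. Consider a test function supported away from the boundary layers. By Galilean invariance, its parts in the two squares are exchanged and the remaining part stays in place. This holds up to constant phases and an error $O(\tau)$ that is uniform in $D$. Letting $\tau\to0$ and then removing the layers, we obtain the exact exchange as a strong limit.

\emph{Lenses.} Let $\Lambda=e^{-i|x|^2/4\eps}$, which is realized by a kick on $\{|x|\le R\}$ with $R=1/\eps$. Then
$$U(\eps)\Lambda f=(4\pi i\eps)^{-1}e^{i|x|^2/4\eps}\hat f(x/2\eps),$$
and $\Lambda U(\eps)$ maps this function to $-f(-x)+o(1)$ as $\eps\to0$.

Now perform the following steps.
\begin{enumerate}
\item Apply a lens at $c_1$ and $c_2$, and evolve freely for time $\eps$.
\item Swap $c_1+2\eps Q$ with $c_2+2\eps Q$.
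\item Evolve freely for time $\eps$, and apply a lens at $c_1$ and $c_2$.
\item Swap $c_2+B$ with $c_3+b+B$.
\end{enumerate}
This uses six kicks. Steps (1)--(3) exchange $\Pi_Qf_1$ with $\Pi_Qf_2$ and reflect the first two components. Take limits in the order $\delta\to0$, $D\to\infty$, $\tau\to0$, layers removed, $\eps\to0$. A diagonal choice of parameters gives
$$\|\cU_n(1+\theta_n,1)J\mathbf f-J\mathsf M_n\mathbf f\|_2\to0\qquad\text{for every }\mathbf f\in(L^2)^3 .$$
Here $\mathsf M_n$ is a unitary operator on $(L^2)^3$ that depends on $n$ only through finitely many constant phases. The third component of $\mathsf M_n(f,0,f')$ has the form stated in (c). Pass to a subsequence along which the phases converge, with limit operator $\mathsf M$. Pairing $f_n$ with $J\mathsf M^{-1}(0,0,g)$ and using unitarity gives (c).

Since $D_n$ is chosen after the constant in (a), we can arrange $C_n\le D_n^{(\gamma-1)/2}$. For (b), note that $(8/\gamma,r)$ is admissible. On the boundedly many intervals of free evolution, use the Strichartz estimate and H\"older in time. During a kick the same argument gives the bound $CC_nD_n\delta^{(2-\gamma)/8}$, which tends to $0$ because $\delta$ is chosen last.
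\end{proof}

Far from the centers the potential is almost constant, in the following sense. Let $g\ge0$, let $\omega(x_0)\gtrsim2^gD_n$, and let $\phi$ lie in a bounded subset of $\mathcal S$. Then
\begin{equation}\label{quiet}
\sum_l\big\|(\Phi_{n,l}-\Phi_{n,l}(x_0))\,(S^{-g}\phi)(\cdot-x_0)\big\|_2\lesssim C_nD_n^{1-\gamma}\,2^{-cg}.
\end{equation}
On $\{|x-x_0|\le\omega(x_0)/2\}$ the gradient bound in (a) gives $C_nD_n^{1-\gamma}2^{g(1-\gamma+s)}$, and $1-\gamma+s<0$. Elsewhere we use the rapid decay of $\phi$, the pointwise bound on $\Phi_{n,l}(x_0)$, and $\|\Phi_{n,l}\|_4\lesssim C_nD_n$. Note that $C_nD_n^{1-\gamma}\to0$.

\section{Fast waves as an external potential}\label{S:fast}

Let $V^2(I)$ be the space of bounded functions $z:I\to L^2$ for which $U(-t)z$ has finite $2$-variation. We use two facts from \cite{HHK}. An estimate for free waves in a norm $L^q_t(\cdot)$ with $q>2$ extends to $V^2$; in particular $V^2(I)\subset L^4_t(L^2\cap L^4)$ for bounded $I$. Also, the Duhamel integral of $F$ has $V^2$ norm at most a constant times
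$$\|F\|_*=\sup_{\|g\|_{V^2(I)}\le1}\Big|\int_I\la F,g\ra\,dt\Big| .$$
Let $\cP=W^{1,8/3}\cap W^{1,\infty}$. Since $\gamma>\frac32$, we have $\|S^{-g}\phi\|_{\cP}\lesssim2^{-cg}$ for $g\ge0$ and $\phi\in\mathcal S$.

\begin{lemma}[Fast waves]\label{fast}
Fix $n$ and $Z,\eps>0$. There is a free Schwartz wave $G$ with the following property. Let $\mathcal J\subset\mathbb Z$ be finite, and put $H(t)=\sum_{m\in\mathcal J}S^mG(4^mt)$. Let $I\subset[1,4]$, and let $y=z+P$ with $\|z\|_{V^2(I)}+\|P\|_{L^\infty(I;\cP)}\le Z$. Then
$$F=t^{\gamma-2}\big(\cN(H+y)-\cN(y)\big)-1_{\{0\in\mathcal J\}}W_n\,y$$
satisfies $\|F\|_*\le\eps$.
\end{lemma}

\begin{proof}
Let $\cL=L^2+L^4$. Since $2<\frac2{\gamma-1}<4$, the map $y_0\mapsto|\cdot-y_0|^{1-\gamma}$ is bounded and continuous into $\cL$. By HLS and H\"older,
\begin{equation}\label{Lfacts}
\begin{gathered}
\|V\star(f\bar g)\|_{\cL}\lesssim\|f\|_{L^{4,\infty}}\|g\|_{L^{4,\infty}},\\
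\int|wfg|\lesssim\|w\|_{\cL}\min\big(\|f\|_4\|g\|_{L^2\cap L^4},\ \|f\|_{L^{8/3}\cap L^4}\|g\|_{L^{8/3}\cap L^4}\big).
\end{gathered}
\end{equation}

\emph{Step 1: the wave.} Approximate the measures defining $\Phi_{n,l}$ by finite sums of point masses. This approximates $W_n$ in $L^\infty_t\cL$ by a finite sum $t^{\gamma-2}\sum_ia_i(t)^2|x-y_i|^{1-\gamma}$ with real $a_i\in C_c^\infty((1,4))$. Then replace each $a_i$ by a real function with $\hat a_i\in C_c^\infty$ that is close to it in $\mathcal S$. In this way we make
\begin{equation}\label{target}
t^{\gamma-2}\sum_{m\in\mathcal J}2^{m(\gamma-1)}\sum_ia_i(4^mt)^2|x-2^{-m}y_i|^{1-\gamma}-1_{\{0\in\mathcal J\}}W_n
\end{equation}
as small as we like in $L^\infty([1,4];\cL)$, uniformly in $\mathcal J$. From now on constants may depend on these choices and on $Z$.

Choose distinct $\kappa_i\in[1,2)$ and a large $\lambda$. With $\lambda_i=\kappa_i\lambda$ and $k=\lambda_i-\zeta/2\lambda_i$, set
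$$G=\sum_iG^i,\qquad G^i(t,x)=c_\gamma\lambda_i^{1/2}\int\hat a_i(\zeta)\,e^{-ik^2t}J_0(k|x-y_i|)\,d\zeta .$$
Each $G^i$ is a free Schwartz wave with frequencies in $|\xi|=\lambda_i+O(\lambda^{-1})$, and $\|G^i\|_2^2\lesssim\lambda$.

Write $J_0(\rho)=\Re(e^{i\rho}j(\rho))$, where $j$ is a symbol of order $-\frac12$. With $\rho=|x-y_i|$ this gives $|G^i|^2\lesssim\min(\lambda,\rho^{-1})$. If $\rho\le\lambda|t|$, the phases $-k^2t\pm k\rho$ have $\zeta$-derivative comparable to $t$, and integration by parts gains any power of $\la t\ra^{-1}$. Hence
$$|G^i|^2\lesssim\la t\ra^{-2}\min(\lambda,\rho^{-1})1_{\rho\le\lambda}+(\lambda\la t\ra)^{-1}.$$
Let $\Gamma=S^mG^i(4^mt)$ be one of the summands of $H$. Combining the last bound with the mass bound and rescaling, we get for $1\le t\le4$
\begin{equation}\label{sizes}
\|\Gamma\|_{L^{4,\infty}}\lesssim2^{-c|m|},\qquad\|\Gamma\|_4\lesssim2^{-c|m|}(\log\lambda)^{1/4},\qquad\|\Gamma\|_r\lesssim2^{-c|m|}\lambda^{s/2}.
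\end{equation}
Also $W(\Gamma)\lesssim2^{m(\gamma-1)}|x-2^{-m}y_i|^{1-\gamma}$, because $V\star|x|^{-1}$ is a multiple of $|x|^{1-\gamma}$.

We estimate separately the three terms in
\begin{equation}\label{three}
\cN(H+y)-\cN(y)=W(H)y+W(H+y)H+2\big(V\star\Re(H\bar y)\big)y .
\end{equation}

\emph{Step 2: the first term.} Fix $t$ and let $\lambda\to\infty$. Then $G^i$ is locally uniformly close to $2\pi c_\gamma\lambda_i^{1/2}a_i(t)e^{-i\lambda_i^2t}J_0(\lambda_i\rho)$. So $|G^i|^2$ converges weakly, away from $y_i$, to a multiple of $a_i(t)^2/\rho$. The regions where $\rho$ is very small or very large contribute little to $W(G^i)$, in $L^2$ and $L^4$ respectively. This follows from HLS and $|G^i|^2\lesssim\rho^{-1}$. With the right choice of $c_\gamma$ we conclude that
$$W(G^i)\to a_i(t)^2|x-y_i|^{1-\gamma}\quad\text{in }\cL .$$
For two fixed different summands, $\Gamma\bar\Gamma'$ has frequencies $\gtrsim\lambda$, since the numbers $\kappa_i2^m$ are distinct. Hence $\|V\star(\Gamma\bar\Gamma')\|_2\lesssim\lambda^{\gamma-2}\log\lambda\to0$. By \eqref{Lfacts}, \eqref{sizes} and dominated convergence, $t^{\gamma-2}W(H)$ converges in $L^2_t\cL$ to the sum in \eqref{target}, uniformly in $\mathcal J$. By \eqref{Lfacts}, $\|(t^{\gamma-2}W(H)-1_{\{0\in\mathcal J\}}W_n)y\|_*$ is then as small as we like.

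\emph{Step 3: a bilinear estimate.} Let $\mu=2^m\lambda_i$ be the frequency of $\Gamma$, and suppose $\mu\ge1$. By \eqref{Vnorm},
$$\|\Pi_{\le\mu/4}(\Gamma\bar g)\|_V^2\lesssim\int W(\Gamma)\,|\Pi_{\ge\mu/4}g|^2 .$$
For a free wave $g$ of norm $1$, the local smoothing estimate \cite{CS} says that
$$\int_\R\int_{|x-x_0|\le R}|\Pi_{\ge\mu/4}g|^2\,dx\,dt\lesssim R/\mu .$$
Sum this over dyadic $R\le\mu$, and use mass conservation for $|x-x_0|>\mu$. We obtain
$$\int_I\int W(\Gamma)|\Pi_{\ge\mu/4}g|^2\lesssim2^{C|m|}\lambda^{1-\gamma}.$$
By \eqref{Lfacts} and Strichartz, the inner integral is also $O(1)$ in $L^2_t$. Interpolating to a time exponent slightly above $2$, we find for every $\kappa>0$ that
\begin{equation}\label{bilinear}
\big\|\,\|\Pi_{\le\mu/4}(\Gamma\bar g)\|_V\big\|_{L^2_t(I)}\lesssim2^{C|m|}\lambda^{\frac{1-\gamma}2+\kappa}\|g\|_{V^2(I)} .
\end{equation}
The same bound holds with $\|g\|_{L^\infty_t\cP}$ on the right, because $\|\Pi_{\ge\mu/4}g\|_{L^{8/3}\cap L^4}\lesssim\mu^{-1}\|g\|_{\cP}$.

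\emph{Step 4: the other two terms.} Let $\|g\|_{V^2}\le1$. We must sum over $\Gamma$ the time integrals of
$$\la V\star|H+y|^2,\,\bar\Gamma g\ra\qquad\text{and}\qquad\la V\star(\Gamma\bar y),\,\bar yg\ra,$$
and of the second expression with $\Gamma\bar y$ conjugated. By \eqref{Lfacts} and \eqref{sizes}, each is $O(2^{-c|m|}\log\lambda)$.

For a second bound, split the convolution at frequency $\mu/4$. The high-frequency part maps $L^2$ to $L^2$ with norm $O(\mu^{\gamma-2})$. Placing all four factors in $L^4_{t,x}$, we see that it contributes $O(2^{C|m|}\lambda^{\gamma-2}\log\lambda)$. For the low-frequency part use Cauchy-Schwarz in $\|\cdot\|_V$. The factor containing $\Gamma$ is estimated by \eqref{bilinear}. The other factor is $O(\lambda^s)$ in $L^2_t$, by \eqref{Vnorm} and \eqref{sizes}. The result is
$$O\big(2^{C|m|}\lambda^{s+\frac{1-\gamma}2+\kappa}\big)=O\big(2^{C|m|}\lambda^{\frac32-\gamma+\kappa}\big),$$
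and the exponent of $\lambda$ is negative for small $\kappa$. When $\mu<1$, a bound $O(2^{C|m|}\lambda^{-c})$ already follows from the first one. So the last two terms of \eqref{three} contribute at most a constant times
$$\sum_m\min\big(2^{-c|m|}\log\lambda,\ 2^{C|m|}\lambda^{-c}\big),$$
which tends to $0$ as $\lambda\to\infty$.
\end{proof}

\section{The cascade argument}\label{S:cascade}

We now prove Theorem \ref{main}. We may assume that $f$ is Schwartz. Let $P_*$ be the solution of \eqref{pc} whose data at $t=0$ correspond to the final state $f$.

Fix $n$. Let $G$ be given by Lemma \ref{fast}, with parameters $Z_n,\eps_n$ to be specified in Assertion 1. Let $j_0\ge1$ be any integer so large that
\begin{equation}\label{j0}
C_nD_n\sup_{j\ge j_0}\,\sup_{0\le t\le1}\|S^{-j}P_*(t)\|_{\cP}\le1/n .
\end{equation}
Put $t_j=4^{-j}$ and $I_j=[t_j,4t_j)$. For $J>j_0$ and $\beta\in\{0,1\}$ define
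$$H(t)=\sum_{j_0<j\le J}S^jG(4^jt),\qquad\sW(t,x)=\sum_{j_0<j\le J}4^jW_n(4^jt,2^jx),$$
and the switches
$$P_k(t)=S^k\big[P^{\beta_k}(4^kt,\cdot-X_n)\big],\qquad j_0\le k\le J .$$
Here $\beta_J=\beta$, and $\beta_k=0$ for $k<J$. The switch $P_k$ is located at $2^{-k}X_n$. The $j$th term of $\sW$ acts just after time $t_j$, and it carries the output of switch $j$ to switch $j-1$.

Let $v=v^{J,\beta}$ be the Schwartz solution of \eqref{pc} with
$$v(0)=P_*(0)+H(0)+\sum_{k=j_0}^JP_k(0).$$
Note that $\sW$ does not appear in the equation for $v$. Put
$$p_k=e^{-i\vartheta_k}P_k,\qquad \vartheta_k(t)=\int_0^t\sW(t',2^{-k}X_n)\,dt' .$$
For $t\in I_j$ write
$$v=H+y,\qquad y=z+P,\qquad P=P_*+\sum_{j_0\le k\le\min(J,\,j-2)}p_k .$$
Thus $P$ contains the switches not yet in use. At time $t_j$ the switch $p_{j-1}$, if it exists, passes from $P$ to $z$. The state of switch $j$ is read off by
$$\sm_j=\sm\big((S^{-j}z(t_j-))(\cdot+X_n)\big).$$

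\begin{proposition}\label{cascade}
If $n$ is large, then for all $j_0$ satisfying \eqref{j0}, all $J>j_0$ and both values of $\beta$:

\emph{(i)} $\sup_{I_j}\|z\|_2<KM2^{-js}$ for every $j>j_0$;

\emph{(ii)} $|\sm_j-\beta|\le\eta$ for $j_0\le j\le J$.
\end{proposition}

\begin{proof}
Suppose this fails for infinitely many $n$, for some $j_0,J,\beta$ depending on $n$. For each fixed $n$ we have $\|z(t)\|_2=O(t^{\gamma-1})=o(t^{s/2})$ as $t\to0$. So there is a first time of failure $T_n>0$, at which one of two things happens.
\begin{itemize}
\item The norm $\|z\|_2$ reaches $KM2^{-js}$ on $I_j$, possibly as a left limit at its right endpoint.
\item $T_n=t_j$, (i) holds before $T_n$, and (ii) fails for $j$ but holds for all larger indices.
\end{itemize}
Rescale and shift the indices so that $j=0$. Pass to a subsequence along which $\beta$ is constant and $T_n$ converges. We may also assume that each fixed index is eventually always, or never, the index of a switch, and likewise for the top index $J$. All statements below concern times up to $T_n$.

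\medskip
\noindent\textbf{Assertion 1.} On $I_0$,
\begin{equation}\label{zeq}
i\partial_tz+\Delta z=\sW z+t^{\gamma-2}\big(\cN(z+P)-\cN(P)\big)+R+F,
\end{equation}
where $\|R\|_{L^1_tL^2_x}\to0$ and $(C_nD_n+\|z\|_{V^2})\|F\|_*\to0$. The norms $\|z\|_{L^4_tL^r_x}$ and $\|P\|_{L^\infty_t\cP}$ are bounded uniformly in $n$. If $\sW\ne0$ on $I_0$, then
\begin{equation}\label{window}
\|z(1+\theta_n)-\cU_n(1+\theta_n,1)z(1)\|_2\to0 .
\end{equation}
By scaling, the same holds on $I_j$ for every fixed $j\ge0$.

\smallskip
\noindent\textit{Proof of Assertion 1.} Here $F$ is as in Lemma \ref{fast}, and
$$R=t^{\gamma-2}\Big(\cN(P)-\cN(P_*)-\sum_k\cN(p_k)\Big)+\sW P_*+\sum_k\big(\sW-\sW(t,2^{-k}X_n)\big)p_k,$$
with sums over the switches in $P$, for which $k\le-2$. We have $\|p_k\|_{\cP}\lesssim2^{-c|k|}$, so $P$ is bounded in $\cP$. The last sum tends to $0$ in $L^1_tL^2_x$ by \eqref{quiet}. All terms involving $P_*$ do so by \eqref{j0}. The remaining terms are $(V\star(p_k\bar p_{k'}))p_{k''}$ with indices not all equal. Each tends to $0$ as $D_n\to\infty$. By HLS each is bounded in $L^2$ by the product of three $L^{6/(3-\gamma)}$ norms, and these products are summable. Hence $R\to0$.

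Divide $[1,4]$ into short intervals on which $\int\|W_n\|_\infty\,dt$ is small. We know that $\|z\|_2\le KM$. As long as $\|F\|_*\le1$, the Strichartz estimates on these intervals bound $\|z\|_{V^2}+\|P\|_{L^\infty_t\cP}$ by a constant that depends on $n$ but not on $G$. Let $Z_n\ge1$ be twice this constant, and let $\eps_n=(nZ_nC_nD_n)^{-1}$. Lemma \ref{fast} and a continuity argument then give $\|z\|_{V^2}\le Z_n$ and $\|F\|_*\le\eps_n$.

Now write Duhamel's formula with the propagator of $\sW$. The contribution of $F$ is $O(C_nD_n\eps_n)$ in $L^\infty_tL^2_x\cap L^4_tL^r_x$. By Lemma \ref{transport}(b), duality and the Christ-Kiselev lemma \cite{CK}, the Duhamel operator on $I$ maps $L^{4/3}_tL^{r'}_x$ to this space with norm $O(|I|^{(2-\gamma)/8})+o(1)$. Moreover,
$$\|\cN(z+P)-\cN(P)\|_{L^{4/3}_tL^{r'}_x}\lesssim\big(\|z\|_{L^4_tL^r_x}+\|P\|_{L^4_tL^r_x}\big)^2\|z\|_{L^4_tL^r_x}.$$
A partition into boundedly many intervals gives the uniform bound on $z$. Taking $I=[1,1+\theta_n]$ gives \eqref{window}. \textit{End proof of Assertion 1.}

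\medskip
\noindent\textbf{Assertion 2.} Fix $k$, and let $x_n=2^{-k}X_n$ or $x_n=2^{-k}X_n'$. Consider the times before $x_n$ is first used as a center of $\sW$. These include all $t\le t_{k+1}$ in the first case, and all $t\le t_k$ in the second case or when $k=J$. Put $\vartheta(t)=\int_0^t\sW(t',x_n)\,dt'$. Then $e^{i\vartheta}y(t,\cdot+x_n)$ converges weakly at each such time, and strongly in $L^2_{\rm loc}$ of space-time. The limit $\phi$ is $S^kP^{\beta_k}(4^kt)$ if a switch is located at $x_n$, and is $0$ otherwise.

\smallskip
\noindent\textit{Proof of Assertion 2.} Let $y_n=e^{i\vartheta}y(t,\cdot+x_n)$. Test its equation against $g\in C_c^\infty$. The term containing $\sW-\vartheta'$ tends to $0$ by \eqref{quiet}, and so does the term containing $F$. Hence a subsequence of $y_n$ converges weakly, locally uniformly in $t>0$, to some $w$.

The time support of $\sW$ shrinks to the points $t_j$. Away from these points, Assertion 1 shows that $z$ is piecewise a free wave, on a fine partition, up to a small error in $L^\infty_tL^2_x$. Local smoothing then makes the convergence strong in $L^2_{\rm loc}$. The switches not located at $x_n$ tend to $0$ locally, as does $P_*$. So $w$ lies in $L^\infty_tL^2_x\cap L^4_tL^r_x$ locally in $t>0$.

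In the nonlinear term $\la|y_n|^2,V\star(\bar y_ng)\ra$, the factor $|y_n|^2$ converges weakly and $\bar y_ng$ strongly in $L^2_tL^{r/2}_x$. By HLS we may pass to the limit, so $w$ solves \eqref{pc}. For large $j$, the switch at $x_n$, if there is one, belongs to $P$ on $I_j$. Therefore (i) and weak lower semicontinuity give $\|w(t)-\phi(t)\|_2=O(t^{s/2})$. By Corollary \ref{rigid}, $w=\phi$. \textit{End proof of Assertion 2.}

\medskip
\noindent\textbf{Assertion 3.} For large $n$, the failure is not a failure of (i).

\smallskip
\noindent\textit{Proof of Assertion 3.} By (i) on $I_1$ and the choice of $K$,
$$\|z(1)\|_2\le2^{-s}KM+2^sM\le(K-1)M .$$
By \eqref{zeq},
$$\frac d{dt}\|z\|_2^2=2\Im\big\la t^{\gamma-2}(W(z+P)-W(P))P+R+F,\,z\big\ra .$$
The integrals of the terms with $R$ and $F$ tend to $0$ by Assertion 1. By \eqref{Vnorm}, the integral of the first term is at most a constant times
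$$\|P_*z\|_{L^2_tL^{r/2}_x}+\sum_{k\le-2}\|p_kz\|_{L^2_tL_x^{r/2}} .$$
The first norm tends to $0$ by \eqref{j0}. The $k$th summand is $O(2^{-c|k|})$. It also tends to $0$, because $z(t,\cdot+2^{-k}X_n)\to0$ in $L^2_{\rm loc}$ by Assertion 2. Hence $\|z\|_2\le(K-1)M+o(1)$ up to time $T_n$. \textit{End proof of Assertion 3.}

\medskip
\noindent\textbf{Assertion 4.} For large $n$, the failure is not a failure of (ii).

\smallskip
\noindent\textit{Proof of Assertion 4.} If $0$ is the top index, Assertion 2 and Lemma \ref{switch}(a) give $\lim|\sm_0-\beta|\le\eta/2$.

Otherwise, pass to a subsequence and let $f_1$ be the weak limit of $(S^{-1}z(\frac14-))(\cdot+X_n)$. Then $\|f_1\|_2\le KM$ and $|\sm(f_1)-\beta|\le\eta$. By Assertion 2, the translates of $S^{-1}z(\frac14)$ to the three centers have weak limits $f_1$, $0$, and $S^{-1}P^0(\frac14)$ times a constant phase. By \eqref{window} and Lemma \ref{transport}(c),
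$$z\big(\tfrac{1+\theta_n}4,\cdot+X_n\big)\rightharpoonup e^{i\vartheta}1_{\R^2\setminus B'}P^0(\tfrac14)+e^{i\vartheta'}S\sT f_1$$
along a further subsequence. From this time until $t=1$ we have $\sW=0$. As in the proof of Assertion 2, $z(t,\cdot+X_n)$ converges weakly to the solution $w$ of \eqref{pc} with these data at $t=\frac14$. By Lemma \ref{switch}(b), $\lim|\sm_0-\beta|=|\sm(w(1))-\beta|\le\eta/2$. \textit{End proof of Assertion 4.}

\medskip
Assertions 3 and 4 together give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n$ for which Proposition \ref{cascade} holds. As $J\to\infty$, the data $v^{J,\beta}(0)$ converge, for both values of $\beta$, to the same function
$$v_0=P_*(0)+\sum_{j>j_0}S^jG(0)+\sum_{j\ge j_0}S^j\big[P^0(0,\cdot-X_n)\big].$$
The convergence holds in $L^2(\la x\ra^{2k}dx)$ for every $k$, since $\|\la x\ra^kS^j\phi\|_2\lesssim2^{-js}$ for $\phi\in\mathcal S$ and $j\ge0$. Let $u_+$ be the final state corresponding to $v_0$. Then $u_+\in\bigcap_kH^k$, and $\|u_+-f\|_{H^1}<\eps$ if $j_0$ is large. Summing the bound
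$$\|\Pi_{\ge R}S^j\phi\|_2\lesssim2^{-js}\min(1,2^j/R)$$
over $j$ gives $\|u_+\|_{L^2(|x|>R)}\lesssim R^{-s}$.

Let $u^{J,\beta}$ be the $H^1$ solution of \eqref{hartree} corresponding to $v^{J,\beta}$. Its final state is Schwartz and tends to $u_+$ in $H^1$. By Lemma \ref{compact}, along a subsequence $u^{J,\beta}(t)\to u^\beta(t)$ in $H^1$, where $u^0$ and $u^1$ both have final state $u_+$.

Just before time $t_{j_0}$ we have $z=v^{J,\beta}-H-P_*$. The function $H(t_{j_0})+P_*(t_{j_0})$ does not depend on $\beta$, and it converges in $L^2$ as $J\to\infty$. If $u^0=u^1$, the number $\sm_{j_0}$ would therefore have the same limit for both values of $\beta$. This contradicts Proposition \ref{cascade}(ii). Hence $u^0\ne u^1$.

Finally, by Theorem \ref{uniq}, $u^{J,\beta}$ is the only solution with its final state. Any choice of wave operator must send that state to $u^{J,\beta}(0)$. It therefore has the two different limit points $u^0(0)$ and $u^1(0)$ at $u_+$.
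\end{proof}

\end{document}
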